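\documentclass[a4paper]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Determinants with a rotation-invariant weight and jumps \\ along circles: a short proof of the asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
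Charlier found the first four terms in the large $n$ expansion of the joint moment generating function of the disk counting statistics of the Mittag-Leffler ensemble. We give a short, self-contained proof of his theorem. It rests on one formula for a single disk, valid at once in the bulk, at the edge and outside the droplet. This formula follows from Hankel's loop integral and one application of the midpoint rule, with no splitting of the sum. The proof also improves the error term from $\bigO((\log n)^{2}/n)$ to $\bigO(1/n)$.
\end{abstract}

\section{Introduction and statement of results}

Fix $b>0$ and $\alpha>-1$. Given radii $0<r_{1}<\dots<r_{p}$ and parameters $u_{1},\dots,u_{p}$, let
\begin{align}\label{Dn}
D_{n}:=\frac{1}{n!}\int_{\C^{n}}\prod_{j<k}|z_{k}-z_{j}|^{2}\prod_{j=1}^{n}|z_{j}|^{2\alpha}e^{-n|z_{j}|^{2b}}\omega(|z_{j}|)\,d^{2}z_{j}, \qquad \omega(r):=\prod_{\ell:\,r<r_{\ell}}e^{u_{\ell}}.
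\end{align}
This is the $n\times n$ moment determinant of a radial weight that jumps across $p$ concentric circles. The subject of this paper is its behavior for large $n$.

\medskip For the Ginibre weight, $(b,\alpha)=(1,0)$, the associated counting statistics were studied by Rider \cite{Rider}. Two terms of the expansion appear in \cite{CE,Lacroix}, and the term of order $1$ is due to Fenzl and Lambert \cite{FL}. Charlier \cite{C} treated all $b$ and $\alpha$ and reached the term of order $n^{-1/2}$. His method was later extended to merging circles \cite{CL} and to hard edges \cite{ACCL}. Noda \cite{Noda1,Noda2} has treated general radial potentials, with further singularities, up to the term of order $1$.

The proof in \cite{C} writes $\log D_{n}$ as a sum of $n$ terms and cuts this sum into many ranges. It applies Temme's uniform expansion of the incomplete gamma function in each range. Near each jump it then evaluates Riemann sums over unevenly spaced points, separately for the bulk and the edge, and checks that the cut-offs and their fractional parts cancel. Our aim is to show that these steps can be avoided.

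\medskip Let $Z_{n}$ be the value of $D_{n}$ at $u_{1}=\dots=u_{p}=0$. The Mittag-Leffler ensemble is the law on $\C^{n}$ with density
\begin{align*}
\frac{1}{n!Z_{n}}\prod_{j<k}|z_{k}-z_{j}|^{2}\prod_{j=1}^{n}|z_{j}|^{2\alpha}e^{-n|z_{j}|^{2b}}.
\end{align*}
For large $n$ its points fill the disk of radius $b^{-\frac{1}{2b}}$, called the droplet. Writing $N(r):=\#\{j:|z_{j}|<r\}$, we have $D_{n}/Z_{n}=\E[\prod_{j=1}^{p}e^{u_{j}N(r_{j})}]$.

Let $\mathbb{S}:=\{u\in\C:|\im u|<\pi\}$. For $t\in\R$ and $u\in\mathbb{S}$ we use the two functions of \cite{C},
\begin{align*}
\cF(t,e^{u}):=\log\Big(1+\frac{e^{u}-1}{2}\erfc(t)\Big), \qquad \cG(t,e^{u}):=\partial_{t}\cF(t,e^{u}),
\end{align*}
where $\erfc(t)=\frac{2}{\sqrt{\pi}}\int_{t}^{\infty}e^{-y^{2}}dy$ and the logarithm is principal. We abbreviate $\cF_{j}^{\pm}(t):=\cF(t,e^{\pm u_{j}})$ and $\cG_{j}(t):=\cG(t,e^{u_{j}})$, and we set
\begin{align*}
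Q_{\s}(t):=\frac{5t^{2}+3\s t-1}{3}, \qquad S_{\s}(t):=\frac{21t-193t^{3}+50t^{5}+6\s(1-29t^{2}+10t^{4})-9\s^{2}(3t-2t^{3})}{18}.
\end{align*}

\begin{theorem}\label{thm:main}
Fix $b>0$, $\alpha>-1$, $\s\in\R$, integers $0\leq m<p$, and radii
\begin{align*}
0<r_{1}<\dots<r_{m}<b^{-\frac{1}{2b}}<r_{m+2}<\dots<r_{p}<\infty.
\end{align*}
Let $r_{m+1}:=b^{-\frac{1}{2b}}(1+\sqrt{2b}\,\s/\sqrt{n})^{\frac{1}{2b}}$. Then, as $n\to\infty$,
\begin{align}\label{main}
\E\bigg[\prod_{j=1}^{p}e^{u_{j}N(r_{j})}\bigg]=\exp\bigg(C_{1}n+C_{2}\sqrt{n}+C_{3}+\frac{C_{4}}{\sqrt{n}}+\bigO\Big(\frac{1}{n}\Big)\bigg),
\end{align}
uniformly for $u_{1},\dots,u_{p}$ in compact subsets of $\mathbb{S}$, where
\begin{align*}
C_{1}={}&\sum_{j=1}^{m}br_{j}^{2b}u_{j}+\sum_{j=m+1}^{p}u_{j},\\
C_{2}={}&\sum_{j=1}^{m}\sqrt{2}\,br_{j}^{b}\int_{0}^{\infty}(\cF_{j}^{+}+\cF_{j}^{-})\,dt+\sqrt{2b}\bigg(\s u_{m+1}+\int_{0}^{\infty}\cF_{m+1}^{-}\,dt+\int_{0}^{-\s}\cF_{m+1}^{+}\,dt\bigg),\\
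C_{3}={}&\sum_{j=1}^{m}\bigg(-\Big(\frac12+\alpha\Big)u_{j}+4b\int_{0}^{\infty}t(\cF_{j}^{+}-\cF_{j}^{-})\,dt+b\int_{-\infty}^{\infty}Q_{0}\cG_{j}\,dt\bigg)+\Big(\frac12+\alpha\Big)\cF_{m+1}^{-}(\s)\\
&-2b\int_{0}^{\infty}(2t-\s)\cF_{m+1}^{-}\,dt+2b\int_{0}^{-\s}(2t+\s)\cF_{m+1}^{+}\,dt+b\int_{-\infty}^{-\s}Q_{\s}\cG_{m+1}\,dt,\\
C_{4}={}&\sum_{j=1}^{m}\frac{b}{\sqrt{2}\,r_{j}^{b}}\bigg(12\int_{0}^{\infty}t^{2}(\cF_{j}^{+}+\cF_{j}^{-})\,dt-\int_{-\infty}^{\infty}\Big(S_{0}\cG_{j}+\frac12Q_{0}^{2}\cG_{j}^{2}\Big)dt\bigg)\\
&+(2b)^{3/2}\bigg(\int_{0}^{\infty}(3t^{2}-2\s t)\cF_{m+1}^{-}\,dt+\int_{0}^{-\s}(3t^{2}+2\s t)\cF_{m+1}^{+}\,dt\bigg)\\
&-\frac{b^{3/2}}{\sqrt{2}}\int_{-\infty}^{-\s}\Big(S_{\s}\cG_{m+1}+\frac12Q_{\s}^{2}\cG_{m+1}^{2}\Big)dt\\
&+\bigg(\Big(\frac12+\alpha\Big)\frac{2\s^{2}-1}{3\sqrt{2}}\sqrt{b}+\frac{1+6\alpha+6\alpha^{2}}{12\sqrt{2b}}\bigg)\cG_{m+1}(-\s).
\end{align*}
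Moreover, for fixed real $u_{1},\dots,u_{p}$ and integers $k_{1},\dots,k_{p}\geq0$,
\begin{align}\label{derivatives}
\partial_{u_{1}}^{k_{1}}\cdots\partial_{u_{p}}^{k_{p}}\bigg\{\log\E\bigg[\prod_{j=1}^{p}e^{u_{j}N(r_{j})}\bigg]-C_{1}n-C_{2}\sqrt{n}-C_{3}-\frac{C_{4}}{\sqrt{n}}\bigg\}=\bigO\Big(\frac1n\Big).
\end{align}
\end{theorem}

\begin{remark}
The coefficients are those of \cite[Theorem 1.1]{C}. There the error is $\bigO((\log n)^{2}/n)$, and each $u_{j}$ ranges over a small disk around a real point. The error $\bigO(1/n)$ was predicted in the remark following that theorem.
\end{remark}

We deduce Theorem \ref{thm:main} from a formula for one disk, in which the radius may depend on $n$ in any way. Here $\log\E[e^{uN(r)}]$ denotes the branch that is analytic in $\mathbb{S}$ and vanishes at $u=0$; it exists by \eqref{onesum} below.

\begin{theorem}\label{thm:one}
Fix $b>0$, $\alpha>-1$ and a compact set $\mathcal{K}\subset\mathbb{S}$. Put
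\begin{align*}
\sigma:=\sqrt{2n}\,r^{b}, \qquad \tau:=\frac{1}{\sigma}\bigg(\frac{n+\alpha+\frac12}{b}-nr^{2b}\bigg).
\end{align*}
Uniformly for $u\in\mathcal{K}$ and for all $n\geq1$ and $r>0$ with $\sigma\geq1$,
\begin{align}
\log\E[e^{uN(r)}]=nu&+b\int_{-\infty}^{\tau}\bigg[\sigma(\tau-t)-\frac{t^{2}+1}{3}+\frac{t^{3}+t}{18\sigma}\bigg]\cG(t,e^{u})\,dt\nonumber\\
&+\frac{1}{\sigma}\bigg(\frac{b(\tau^{2}+1)^{2}}{18}-\frac{1}{24b}\bigg)\cG(\tau,e^{u})+\bigO(\sigma^{-2}).\label{one}
\end{align}
\end{theorem}

The bulk, the edge and the exterior of the droplet correspond to $\tau\to+\infty$, $\tau\to-\s$ and $\tau\to-\infty$. Since \eqref{one} is linear in $\cG$, it also gives all cumulants.

\begin{corollary}
Fix $k\geq1$. The $k$-th cumulant of $N(r)$ equals the right-hand side of \eqref{one}, with $nu$ replaced by $n\mathbf{1}_{k=1}$ and $\cG(\cdot,e^{u})$ replaced by $\partial_{u}^{k}\cG(\cdot,e^{u})|_{u=0}$.
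\end{corollary}
\begin{proof}
The error in \eqref{one} is analytic in $\mathbb{S}$. Apply Cauchy's estimate on the circle $|u|=1$.
\end{proof}

\begin{remark}
The polynomials $\frac{t^{2}+1}{3}$ and $\frac{t^{3}+t}{18}$ also occur in the normal approximation to the quantiles of the Poisson distribution, see \cite{Giles}. This suggested the form of \eqref{one}, but the proof does not use it.
\end{remark}

\subsection*{Outline of the proof of Theorem \ref{thm:main}.}

As in the works cited above, we start from the radial factorization that goes back to Kostlan \cite{Kostlan}. Let
\begin{align*}
a_{j}:=\frac{j+\alpha}{b}, \qquad P(a,x):=\frac{1}{\Gamma(a)}\int_{0}^{x}y^{a-1}e^{-y}dy,
\end{align*}
and let $X_{j}$ be a random variable with distribution function $P(a_{j},\cdot)$.

\begin{lemma}\label{lem:product}
With $x_{\ell}:=nr_{\ell}^{2b}$, we have
\begin{align}\label{product}
\E\bigg[\prod_{\ell=1}^{p}e^{u_{\ell}N(r_{\ell})}\bigg]=\prod_{j=1}^{n}\E\bigg[\prod_{\ell=1}^{p}\Big(1+(e^{u_{\ell}}-1)\mathbf{1}_{X_{j}<x_{\ell}}\Big)\bigg].
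\end{align}
\end{lemma}
\begin{proof}
In \eqref{Dn}, expand the Vandermonde determinant and its conjugate over permutations. Integration over the angles leaves only the $n!$ diagonal terms, so
\begin{align*}
D_{n}=\prod_{j=1}^{n}2\pi\int_{0}^{\infty}r^{2j+2\alpha-1}e^{-nr^{2b}}\omega(r)\,dr.
\end{align*}
Substitute $y=nr^{2b}$ and divide by $Z_{n}$.
\end{proof}

The main step is to expand $P(a,x)$ in a variable that is \emph{linear} in $a$, with an error that is \emph{summable} over all the $a_{j}$. Put $\Phi(t):=\frac12\erfc(t)$ and $\varphi(t):=-\Phi'(t)=e^{-t^{2}}/\sqrt{\pi}$.

\begin{lemma}\label{lem:gamma}
Let $\sigma:=\sqrt{2x}$ and $t:=(a-x)/\sigma$. Uniformly for all $a>0$ and $\sigma\geq1$,
\begin{align}\label{gamma}
P(a,x)=\Phi(t)+\bigg(\frac{q_{1}(t)}{\sigma}+\frac{q_{2}(t)}{\sigma^{2}}\bigg)\varphi(t)+\bigO\big(\sigma^{-3}e^{-|t|}\big),
\end{align}
where $q_{1}(t):=\frac{t^{2}+1}{3}$ and $q_{2}(t):=\frac{2t^{5}-t^{3}-3t}{18}$.
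\end{lemma}

This lemma first shows that the $p$ disks decouple. For one disk, it turns the logarithm of \eqref{product} into an equally spaced Riemann sum of one explicit function, and the midpoint rule gives Theorem \ref{thm:one}. Theorem \ref{thm:main} then follows by inserting the radii and integrating by parts.

The closest earlier argument is that of Fenzl and Lambert \cite{FL}. They also work in the strip $\mathbb{S}$, and they use an Edgeworth expansion in a linear variable with summable errors, which has one term fewer than \eqref{gamma}. Loop integrals for $P$ are the basis of Temme's method \cite{Temme}, and expansions of $P$ with polynomial coefficients are studied by Nemes and Olde Daalhuis \cite{NOD}. The decoupling of separated disks, with an exponentially small error, was pointed out in \cite{CL}. We use none of these results. Beyond elementary analysis, we need only Hankel's formula for $1/\Gamma$.

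\section{Proof of Theorem \ref{thm:main}}

The letters $c$ and $C$ stand for positive constants whose values may differ from line to line. The parameters $u,u_{1},\dots,u_{p}$ lie in a fixed compact set $\mathcal{K}\subset\mathbb{S}$, and all estimates are uniform in them.

\begin{proof}[Proof of Lemma \ref{lem:gamma}]
Let $\Sigma_{R}$ be the loop that comes from $-\infty$ along the lower side of the negative axis, goes counterclockwise around $|\zeta|=R$, and returns along the upper side. Hankel's formula \cite[(5.9.2)]{NIST} states that
\begin{align*}
\frac{y^{a-1}}{\Gamma(a)}=\frac{1}{2\pi i}\int_{\Sigma_{R}}e^{y\zeta}\zeta^{-a}d\zeta, \qquad y>0.
\end{align*}
For $R<1$, multiply by $e^{-y}$ and integrate over $y>x$; the double integral converges absolutely. This gives
\begin{align}\label{loop}
P(a,x)-\mathbf{1}_{R<1}=\frac{1}{2\pi i}\int_{\Sigma_{R}}\frac{e^{x(\zeta-1)}\zeta^{-a}}{\zeta-1}\,d\zeta.
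\end{align}
The residue at $\zeta=1$ equals $1$, so \eqref{loop} also holds for $R>1$.

Take $R=e^{\kappa/\sigma}$, where $\kappa=1$ if $t\geq0$ and $\kappa=-1$ if $t<0$. On the two rays we have $|\zeta^{-a}|\leq R^{-a}\leq e^{\sigma/2-|t|}$, so they contribute $\bigO(e^{-\sigma^{2}/2+\sigma/2-|t|})=\bigO(\sigma^{-3}e^{-|t|})$. On the circle put $\zeta=e^{\xi/\sigma}$, with $\xi=\kappa+iy$ and $|y|<\pi\sigma$. The circle then contributes
\begin{align}\label{circle}
\frac{1}{2\pi i}\int_{\kappa-i\pi\sigma}^{\kappa+i\pi\sigma}e^{-t\xi}K(\xi,\sigma^{-1})\frac{d\xi}{\xi}, \qquad K(\xi,\epsilon):=\frac{\epsilon\xi}{1-e^{-\epsilon\xi}}\,e^{\xi^{2}\psi(\epsilon\xi)},
\end{align}
where $\psi(v):=\frac{e^{v}-1-v}{2v^{2}}=\frac14+\frac{v}{12}+\frac{v^{2}}{48}+\cdots$. Note that $K$ does not depend on $t$, and that $|e^{-t\xi}|=e^{-|t|}$.

For $0<\epsilon\leq\sigma^{-1}$, the point $v=\epsilon\xi$ lies in the rectangle $|\re v|\leq1$, $|\im v|\leq\pi$, on which $\psi(v)$ and $v/(1-e^{-v})$ are analytic. Also,
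\begin{align*}
\re\big(\xi^{2}\psi(\epsilon\xi)\big)=\frac{e^{\kappa\epsilon}-1-\kappa\epsilon}{2\epsilon^{2}}-e^{\kappa\epsilon}\,\frac{1-\cos\epsilon y}{2\epsilon^{2}}\leq C-cy^{2}.
\end{align*}
Hence $|\partial_{\epsilon}^{3}K|\leq C|\xi|^{9}e^{-cy^{2}}$. Since $v/(1-e^{-v})=1+\frac v2+\frac{v^{2}}{12}+\cdots$, Taylor's formula gives
\begin{align*}
K(\xi,\sigma^{-1})=e^{\xi^{2}/4}\bigg[1+\frac{1}{\sigma}\Big(\frac{\xi}{2}+\frac{\xi^{3}}{12}\Big)+\frac{1}{\sigma^{2}}\Big(\frac{\xi^{2}}{12}+\frac{\xi^{4}}{16}+\frac{\xi^{6}}{288}\Big)\bigg]+\bigO\big(\sigma^{-3}|\xi|^{9}e^{-cy^{2}}\big).
\end{align*}
Insert this in \eqref{circle}, and extend the integral of the explicit terms to the whole line $\kappa+i\R$. The total error is $\bigO(\sigma^{-3}e^{-|t|})$. It remains to use the Gaussian integrals
\begin{align*}
\frac{1}{2\pi i}\int_{\kappa+i\R}e^{\xi^{2}/4-t\xi}\xi^{k}d\xi=
\begin{cases}
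(-\partial_{t})^{k}\varphi(t)=H_{k}(t)\varphi(t), & k\geq0,\\
\Phi(t)-\mathbf{1}_{\kappa=-1}, & k=-1,
\end{cases}
\end{align*}
where the $H_{k}$ are the Hermite polynomials. (For $k=-1$, both sides have derivative $-\varphi$ and vanish as $\kappa t\to+\infty$.) We obtain \eqref{gamma} with
\begin{align*}
q_{1}=\frac12+\frac{4t^{2}-2}{12}, \qquad q_{2}=\frac{2t}{12}+\frac{8t^{3}-12t}{16}+\frac{32t^{5}-160t^{3}+120t}{288},
\end{align*}
and these are the stated polynomials.
\end{proof}

For $\lambda\in[0,1]$, let $L(\lambda):=\log(1+(e^{u}-1)\lambda)$. The segment from $1$ to $e^{u}$ stays at distance at least $c$ from $(-\infty,0]$. So $L$ is analytic in $u\in\mathbb{S}$, and $L$ and each of its $\lambda$-derivatives are bounded for $u\in\mathcal{K}$. For one disk, \eqref{product} reads
\begin{align}\label{onesum}
\log\E[e^{uN(r)}]=\sum_{j=1}^{n}L\big(P(a_{j},nr^{2b})\big).
\end{align}

\begin{lemma}\label{lem:decouple}
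For the radii of Theorem \ref{thm:main}, as $n\to\infty$,
\begin{align*}
\E\bigg[\prod_{\ell=1}^{p}e^{u_{\ell}N(r_{\ell})}\bigg]=\big(1+\bigO(e^{-c\sqrt{n}})\big)\prod_{\ell=1}^{p}\E[e^{u_{\ell}N(r_{\ell})}].
\end{align*}
\end{lemma}
\begin{proof}
Fix $j$ and put $P_{\ell}:=P(a_{j},x_{\ell})$. For $k<\ell$ we have $x_{\ell}-x_{k}\geq2cn$, so either $a_{j}\geq x_{k}+cn$ or $a_{j}\leq x_{\ell}-cn$. By Lemma \ref{lem:gamma}, $P_{k}(1-P_{\ell})=\bigO(e^{-c\sqrt{n}})$ in both cases, uniformly in $j$. Hence, if $I\subset\{1,\dots,p\}$ has least element $k$,
\begin{align*}
0\leq\E\bigg[\prod_{\ell\in I}\mathbf{1}_{X_{j}<x_{\ell}}\bigg]-\prod_{\ell\in I}P_{\ell}=P_{k}-\prod_{\ell\in I}P_{\ell}\leq\sum_{\ell>k}P_{k}(1-P_{\ell})=\bigO(e^{-c\sqrt{n}}).
\end{align*}
Expanding the product over $\ell$, we see that the $j$-th factor in \eqref{product} is $\prod_{\ell}(1+(e^{u_{\ell}}-1)P_{\ell})+\bigO(e^{-c\sqrt{n}})$. This product is bounded away from $0$, so the error is also a relative error. Now multiply over $j$.
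\end{proof}

From now on we write $F(t):=\cF(t,e^{u})=L(\Phi(t))$ and $G:=F'=-L'(\Phi)\varphi$. Any polynomial times $G$, or times a derivative of $G$, is $\bigO(e^{-|t|})$. Moreover $F(-\infty)=u$ and $F(+\infty)=0$, so
\begin{align}\label{FG}
F(t)-u=\int_{-\infty}^{t}G(y)\,dy, \qquad \int_{-\infty}^{\infty}G\,dt=-u.
\end{align}
From $L''=-(L')^{2}$ and $\varphi'=-2t\varphi$ we get $G'=-2tG-G^{2}$. Therefore, for every polynomial $q$,
\begin{align}\label{riccati}
-\frac12\int_{-\infty}^{T}q^{2}G^{2}\,dt=\frac12q(T)^{2}G(T)+\int_{-\infty}^{T}(tq^{2}-qq')\,G\,dt.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $x:=nr^{2b}=\sigma^{2}/2$ and $t_{j}:=(a_{j}-x)/\sigma$. The points $t_{1},\dots,t_{n}$ are the midpoints of $n$ consecutive intervals $I_{j}$ of length $h:=1/(b\sigma)$. The union of these intervals is $[\tau_{0},\tau]$, where $\tau_{0}=-\sigma/2+\bigO(1)$.

Both $P(a_{j},x)$ and $\Phi(t_{j})$ lie in $[0,1]$. Expanding $L$ to second order around $\Phi(t_{j})$ and using Lemma \ref{lem:gamma}, we find
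\begin{align*}
L(P(a_{j},x))=u+g(t_{j})+\bigO(\sigma^{-3}e^{-|t_{j}|}), \qquad g:=F-u-\frac{q_{1}G}{\sigma}-\frac{q_{2}G+\frac12q_{1}^{2}G^{2}}{\sigma^{2}}.
\end{align*}
Since $\sum_{j}e^{-|t_{j}|}=\bigO(\sigma)$, the errors add up to $\bigO(\sigma^{-2})$.

The expression $f(t_{j})-\frac1h\int_{I_{j}}f+\frac{h}{24}\int_{I_{j}}f''$ vanishes when $f$ is a polynomial of degree at most $2$. By Taylor's formula, it is therefore $\bigO(h^{2}\int_{I_{j}}|f'''|)$ for every smooth $f$. Take $f=g$ and sum over $j$. As $\int_{\R}|g'''|=\bigO(1)$, \eqref{onesum} becomes
\begin{align*}
\log\E[e^{uN(r)}]=nu+b\sigma\int_{\tau_{0}}^{\tau}g\,dt-\frac{g'(\tau)-g'(\tau_{0})}{24b\sigma}+\bigO(\sigma^{-2}).
\end{align*}
We have $|g(t)|+|g'(t)|\leq Ce^{t}$ on $\R$, so $\tau_{0}$ can be replaced by $-\infty$ at a cost of $\bigO(\sigma e^{-\sigma/2})$. Also $g'(\tau)=G(\tau)+\bigO(\sigma^{-1})$. Finally, apply \eqref{FG}, and \eqref{riccati} with $q=q_{1}$. Since $tq_{1}^{2}-q_{1}q_{1}'-q_{2}=\frac{t^{5}-t}{9}-q_{2}=\frac{t^{3}+t}{18}$, they give
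\begin{align*}
\sigma\int_{-\infty}^{\tau}g\,dt=\int_{-\infty}^{\tau}\Big[\sigma(\tau-t)-q_{1}(t)+\frac{t^{3}+t}{18\sigma}\Big]G\,dt+\frac{q_{1}(\tau)^{2}G(\tau)}{2\sigma}.
\end{align*}
This proves \eqref{one}.
\end{proof}

We next insert the three types of radii in \eqref{one}. Put
\begin{align*}
A_{\s}(t):=\frac{t^{2}+1}{3}+\s t, \qquad B_{\s}(t):=\frac{t^{3}+t}{18}+\frac{\s^{2}t}{2}, \qquad \beta:=\frac{\alpha+\frac12}{b}, \qquad \rho:=\sqrt{\frac{2n}{b}}.
\end{align*}

\begin{lemma}\label{lem:regimes}
Up to an error $\bigO(1/n)$, $\log\E[e^{uN(r)}]$ equals $nu$ for fixed $r>b^{-\frac{1}{2b}}$. For fixed $r\in(0,b^{-\frac{1}{2b}})$ it equals
\begin{align}\label{bulk}
\Big(br^{2b}n-\frac12-\alpha\Big)u+b\int_{-\infty}^{\infty}\Big[-\sigma t-A_{0}+\frac{B_{0}}{\sigma}\Big]G\,dt,
\end{align}
and for $r=r_{m+1}$ it equals
\begin{align}\label{edge}
nu+b\int_{-\infty}^{-\s}\Big[-\rho(t+\s)+\beta-A_{\s}+\frac{B_{\s}}{\rho}\Big]G\,dt+\frac{1}{\rho}\Big[\frac b2\big(\beta+Q_{\s}(-\s)\big)^{2}-\frac{1}{24b}\Big]G(-\s).
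\end{align}
\end{lemma}
\begin{proof}
In all three cases $\sigma$ is of order $\sqrt{n}$. In the first case $\tau\leq-c\sqrt{n}$, so the terms of \eqref{one} that contain $G$ are $\bigO(e^{-c\sqrt{n}})$. In the second case $\tau\geq c\sqrt{n}$. With the same error we may then integrate over $\R$ and drop the term with $G(\tau)$. Formula \eqref{bulk} follows from \eqref{FG} and $b\sigma\tau=n+\alpha+\frac12-br^{2b}n$.

For $r=r_{m+1}$ we have $\sigma^{2}=\rho^{2}+2\rho\s$ and $\sigma\tau=\beta-\rho\s$. Hence
\begin{align*}
\sigma=\rho+\s-\frac{\s^{2}}{2\rho}+\bigO(\rho^{-2}), \qquad \tau=-\s+\frac{d}{\rho}+\bigO(\rho^{-2}), \qquad d:=\beta+\s^{2}.
\end{align*}
The square bracket in \eqref{one} thus differs from the first square bracket in \eqref{edge} by $\bigO((1+|t|^{3})\rho^{-2})$. This accounts for the integral over $(-\infty,-\s)$. Between $-\s$ and $\tau$, the integrand in \eqref{one} is $[\sigma(\tau-t)-q_{1}(\s)]G(-\s)+\bigO(\rho^{-1})$. This piece and the term with $G(\tau)$ together contribute
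\begin{align*}
\frac{1}{\rho}\Big[b\Big(\frac{d^{2}}{2}-q_{1}(\s)d\Big)+\frac b2q_{1}(\s)^{2}-\frac{1}{24b}\Big]G(-\s)+\bigO(\rho^{-2}).
\end{align*}
Since $d-q_{1}(\s)=\beta+\frac{2\s^{2}-1}{3}=\beta+Q_{\s}(-\s)$, this is the last term of \eqref{edge}.
\end{proof}

Lemmas \ref{lem:decouple} and \ref{lem:regimes} already give an expansion of the form \eqref{main}, with shorter expressions for the coefficients. It remains to identify these with $C_{1},\dots,C_{4}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The exponent $C_{1}n+C_{2}\sqrt{n}+C_{3}+C_{4}/\sqrt{n}$ is a sum of $p$ parts, the $j$-th of which depends only on $(u,r)=(u_{j},r_{j})$. We show that each part equals the corresponding expression in Lemma \ref{lem:regimes}. For $j\geq m+2$ both are $nu$.

We treat the other two cases together. For $j=m+1$ let $T=-\s$. For $j\leq m$ let $T=+\infty$, replace $\s$ by $0$, and read all boundary terms at $T$ as $0$. Since $\Phi(-t)=1-\Phi(t)$, we have
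\begin{align*}
\cF(-t,e^{-u})=F(t)-u;
\end{align*}
indeed, both sides are continuous, have the same exponential, and vanish at $t=-\infty$. So for a polynomial $\Pi$ with $\Pi(0)=0$, integration by parts gives
\begin{align*}
J[\Pi]:=\int_{0}^{\infty}\Pi'(-t)\cF(t,e^{-u})\,dt+\int_{0}^{T}\Pi'(t)F(t)\,dt=\Pi(T)F(T)-\int_{-\infty}^{T}\Pi G\,dt.
\end{align*}
Direct expansion shows that $Q_{\s}-2(t^{2}+\s t)=-A_{\s}$ and
\begin{align*}
18(tQ_{\s}^{2}-Q_{\s}Q_{\s}')&=50t^{5}+60\s t^{4}+(18\s^{2}-120)t^{3}-102\s t^{2}+(22-18\s^{2})t+6\s\\
&=18\big(S_{\s}+4(t^{3}+\s t^{2})+B_{\s}\big).
\end{align*}
The polynomials $t^{2}+\s t$ and $t^{3}+\s t^{2}$ vanish at $-\s$. Using \eqref{riccati} with $q=Q_{\s}$, we conclude that
\begin{align*}
U&:=2J[t^{2}+\s t]+\int_{-\infty}^{T}Q_{\s}G\,dt=-\int_{-\infty}^{T}A_{\s}G\,dt,\\
V&:=4J[t^{3}+\s t^{2}]-\int_{-\infty}^{T}\Big(S_{\s}G+\frac12Q_{\s}^{2}G^{2}\Big)dt=\int_{-\infty}^{T}B_{\s}G\,dt+\frac12Q_{\s}(T)^{2}G(T).
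\end{align*}

For $j\leq m$, the definitions of $C_{1},\dots,C_{4}$ show that the $j$-th part is
\begin{align*}
br^{2b}nu+b\sigma J[t]-\Big(\frac12+\alpha\Big)u+bU+\frac{b}{\sigma}V.
\end{align*}
As $J[t]=-\int_{\R}tG\,dt$, this is \eqref{bulk}. For $j=m+1$, note that $\frac{1+6\alpha+6\alpha^{2}}{12b}=\frac{b\beta^{2}}{2}-\frac{1}{24b}$. The $j$-th part is therefore
\begin{align*}
nu+b\rho\big(J[t]+\s u\big)+b\beta\big(F(-\s)-u\big)+bU+\frac{b}{\rho}V+\frac{1}{\rho}\Big(b\beta Q_{\s}(-\s)+\frac{b\beta^{2}}{2}-\frac{1}{24b}\Big)G(-\s).
\end{align*}
By \eqref{FG}, $F(-\s)-u=\int_{-\infty}^{-\s}G\,dt$ and $J[t]+\s u=-\int_{-\infty}^{-\s}(t+\s)G\,dt$, so this is \eqref{edge}. Lemmas \ref{lem:decouple} and \ref{lem:regimes} now give \eqref{main}.

Finally, let $n$ be large. On a closed polydisk in $\mathbb{S}^{p}$ with real center, \eqref{main} shows that the expression in braces in \eqref{derivatives} is the principal logarithm of an analytic function of the form $1+\bigO(1/n)$. Cauchy's estimates give \eqref{derivatives}.
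\end{proof}

\end{document}
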